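\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\K}{\mathbb{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The regularity bound for quadratic sequences]{A short proof of the
regularity bound for powers of quadratic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short proof of the theorem of Jayanthan, Kumar and
Sarkar which bounds the regularity of all powers of an ideal generated by a
homogeneous quadratic sequence. The proof starts from the definition, uses one
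short exact sequence, and never changes the ring or the sequence. It also
yields Raghavan's filtration theorem. As a consequence, we recover the bound
for $d$-sequences which is used in the study of binomial edge ideals.
\end{abstract}
\keywords{Quadratic sequence, related ideal, Castelnuovo--Mumford regularity,
powers of ideals}
\maketitle

\section{Introduction}

The powers of an ideal generated by a $d$-sequence, or by a weak $d$-sequence,
are controlled by finitely many colon ideals, as Huneke showed in
\cite{Hu81,Hu82}. Raghavan extended this theory to quadratic sequences,
\cite{KNR}. He proved that if such a sequence generates an ideal $U$ of $R$,
then $R/U^s$ has a filtration with factors $R/V$, where $V$ belongs to a fixed
finite list of \emph{related ideals}.

For a homogeneous ideal $U$ in a polynomial ring, the function $\reg(R/U^s)$
is eventually linear in $s$, \cite{CHT,Kod}, but its constant term is usually
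hard to estimate. The main theorem of Jayanthan, Kumar and Sarkar in \cite{JKS}
gives the following estimate, valid for every power. The terminology is
recalled in Section \ref{sec-quadratic}.

\begin{theorem}[{\cite[Theorem 2.8]{JKS}}]\label{main}
Suppose that a nonzero ideal $U$ of a standard graded polynomial ring $R$ over
a field is generated by a homogeneous quadratic sequence
$\{u_\lambda:\lambda\in\Lambda\}$, and put $d=\max_\lambda\deg(u_\lambda)$.
Then, for all $s\geq1$,
\[
\reg(R/U^s)\leq d(s-1)+\max_{\Sigma,\lambda}
\reg\big(R/((U_\Sigma:u_\lambda)+U)\big),
\]
the maximum being taken over all poset ideals $\Sigma$ of $\Lambda$ and all
$\lambda$ inside or just above $\Sigma$.
\end{theorem}

The proof in \cite{JKS} first establishes a graded form of Raghavan's
filtration. It treats the case $|\Lambda|=1$ separately, and then passes to the
rings $R/(u_\alpha)$ and $R/(0:u_\alpha)$, where $\alpha$ is minimal in
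$\Lambda$. For this it quotes four facts from \cite{KNR} (see
\cite[Observation 2.2, Lemmas 2.3 and 2.5]{JKS}):
\begin{enumerate}
\item[(a)] the remaining elements form a quadratic sequence in $R/(u_\alpha)$;
\item[(b)] the whole sequence stays quadratic in $R/(0:u_\alpha)$;
\item[(c)] related ideals in $R/(0:u_\alpha)$ lift to related ideals in $R$;
\item[(d)] $U_\Sigma\cap U^s=U_\Sigma U^{s-1}$ for every poset ideal $\Sigma$.
\end{enumerate}

In this note, we keep the ring and the sequence fixed, and bound
$\reg(R/(J+U^s))$ for every homogeneous ideal $J$ such that $J+U$ is a related
ideal and $J\cap U$ is some $U_\Sigma$, Theorem \ref{general}. The point is
that $J:u=U_\Sigma:u$ for all $u\in U$. Thus an iterated colon ideal is again
one of those in the definition of a quadratic sequence, and the induction
closes at once. We need neither (a), (b), (c), nor the case $|\Lambda|=1$, nor
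the filtration theorem, and we prove (d) in a few lines. The only fact quoted in
the proof of Theorem \ref{main} is the usual regularity bound for the middle
term of a short exact sequence.

Several ingredients come from earlier work. Splitting off one generator by
a sum and a colon is also the inductive step of \cite[Theorem 2.6]{JKS}, which
follows \cite[Theorem 5.4]{KNR}. Statement (d) is \cite[Corollary 3.7]{KNR}; for
$d$-sequences it goes back to \cite[Theorem 2.1]{Hu82}, and we claim no novelty
for the induction that proves it. For a $d$-sequence and
$J=(u_1,\dots,u_i)$, our formula \eqref{colon} is an observation of Shen and
Zhu, \cite[Observation 2.4]{SZ}. They combine it with a double induction like
ours to get exact formulas for almost complete intersections (see also
\cite{AK}). Recently, Amalore Nambi and Selvaraja gave a short treatment of the
filtration for $d$-sequences, after transferring the sequence to the two
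quotient rings above, \cite[Lemma 3.2 and Theorem 3.3]{AS}. Finally, the idea
of arguing over a family of ideals closed under suitable colons is borrowed
from the Koszul filtrations of Conca, Trung and Valla, \cite{CTV}.

\section{Regularity of powers of quadratic sequences}\label{sec-quadratic}

This section contains the whole proof of Theorem \ref{main}. We begin with the
definitions.

Let $\{u_\lambda:\lambda\in\Lambda\}$ be elements of a commutative ring $R$,
indexed by a finite poset $\Lambda$. For $\Sigma\subseteq\Lambda$, write
$U_\Sigma=(u_\sigma:\sigma\in\Sigma)$. Put $U=U_\Lambda$ and $U^0=R$. A
\emph{poset ideal} is a downward closed subset $\Sigma$ of $\Lambda$. An element
$\lambda$ lies \emph{inside} $\Sigma$ if $\lambda\in\Sigma$, and \emph{just
above} $\Sigma$ if it is a minimal element of $\Lambda\setminus\Sigma$. In the
latter case, $\Sigma\cup\{\lambda\}$ is again a poset ideal.

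\begin{definition}[{\cite[Definitions 3.3 and 5.3]{KNR}}]
The family $\{u_\lambda:\lambda\in\Lambda\}$ is a \emph{quadratic sequence} if,
whenever $\lambda$ lies inside or just above a poset ideal $\Sigma$, some poset
ideal $\Theta$ satisfies
\begin{equation}\label{axioms}
(U_\Sigma:u_\lambda)\cap U\subseteq U_\Theta
\qquad\text{and}\qquad
u_\lambda U_\Theta\subseteq U_\Sigma U.
\end{equation}
Its \emph{related ideals} are $U$ and the ideals $(U_\Sigma:u_\lambda)+U$ for
all such pairs $(\Sigma,\lambda)$.
\end{definition}

The second inclusion in \eqref{axioms} gives
$U_\Theta\subseteq U_\Sigma:u_\lambda$, so the first one is an equality.

\begin{lemma}[Raghavan]\label{intersection}
For a quadratic sequence, $U_\Sigma\cap U^s=U_\Sigma U^{s-1}$ for all poset
ideals $\Sigma$ and all $s\geq1$.
\end{lemma}

\begin{proof}
Only the inclusion $\subseteq$ needs proof. We use induction on $s$ and, for
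fixed $s$, on $|\Lambda\setminus\Sigma|$. The cases $s=1$ and $\Sigma=\Lambda$
are trivial. Otherwise, choose $\lambda$ just above $\Sigma$ and $\Theta$ as in
\eqref{axioms}. Let $f\in U_\Sigma\cap U^s$. By the case
$(s,\Sigma\cup\{\lambda\})$, we can write $f=g+u_\lambda h$ with
$g\in U_\Sigma U^{s-1}$ and $h\in U^{s-1}\subseteq U$. Since
$u_\lambda h=f-g\in U_\Sigma$, we get from \eqref{axioms} and the case
$(s-1,\Theta)$ that
\[
h\in U_\Theta\cap U^{s-1}=U_\Theta U^{s-2}.
\]
Now \eqref{axioms} gives $u_\lambda h\in U_\Sigma U^{s-1}$, and hence
$f\in U_\Sigma U^{s-1}$.
\end{proof}

From now on, $R$ is a standard graded polynomial ring over a field $\K$. The
zero module has regularity $-\infty$, and a zero member of the sequence is
given degree $0$. For an exact sequence $0\to A\to B\to C\to0$ of finitely
generated graded $R$-modules, the long exact sequence of Tor gives
\begin{equation}\label{middle}
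\reg(B)\leq\max\{\reg(A),\reg(C)\}.
\end{equation}
We now prove the bound in the form suited to induction.

\begin{theorem}\label{general}
Let $\{u_\lambda:\lambda\in\Lambda\}$ be a homogeneous quadratic sequence in
$R$. Put $d=\max_\lambda\deg(u_\lambda)$ and
$r=\max\{\reg(R/V):V\text{ a related ideal}\}$. Let $J$ be a homogeneous ideal
such that
\begin{equation}\label{star}
J+U\text{ is a related ideal}\quad\text{and}\quad
J\cap U=U_\Sigma\text{ for a poset ideal }\Sigma.\tag{$*$}
\end{equation}
Then $\reg(R/(J+U^s))\leq d(s-1)+r$ for all $s\geq1$.
\end{theorem}

\begin{proof}
Again we use induction on $s$ and, for fixed $s$, on
$|\Lambda\setminus\Sigma|$. If $s=1$ or $\Sigma=\Lambda$, then $J+U^s=J+U$ is a
related ideal, and we are done. Otherwise, choose $\lambda$ just above $\Sigma$
and $\Theta$ as in \eqref{axioms}. Write $u=u_\lambda$ and
$\Sigma'=\Sigma\cup\{\lambda\}$.

Both $J+(u)$ and $J:u$ satisfy \eqref{star}. Indeed, since $u\in U$, we have
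\[
J+(u)+U=J+U,\qquad (J+(u))\cap U=U_{\Sigma'},\qquad
J:u=(J\cap U):u=U_\Sigma:u,
\]
and the last formula shows that $(J:u)+U$ is a related ideal and that
$(J:u)\cap U=U_\Theta$.

Next, we claim that
\begin{equation}\label{colon}
(J+U^s):u=(J:u)+U^{s-1}.
\end{equation}
The inclusion $\supseteq$ is clear. Suppose that $au=j+v$ with $j\in J$ and
$v\in U^s$. By Lemma \ref{intersection},
\[
v\in(J+(u))\cap U^s=U_{\Sigma'}\cap U^s=U_{\Sigma'}U^{s-1}
\subseteq J+uU^{s-1}.
\]
Thus $(a-h)u\in J$ for some $h\in U^{s-1}$, which proves the claim.

By \eqref{colon}, the sequence
\begin{equation}\label{ses}
0\longrightarrow\frac{R}{(J:u)+U^{s-1}}(-\deg u)
\xrightarrow{\ \cdot u\ }\frac{R}{J+U^s}
\longrightarrow\frac{R}{J+(u)+U^s}\longrightarrow0
\end{equation}
is exact. By induction on $s$, the left term has regularity at most
$\deg u+d(s-2)+r\leq d(s-1)+r$. By induction on $|\Lambda\setminus\Sigma|$, the
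right term has regularity at most $d(s-1)+r$. The assertion follows from
\eqref{middle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} with $J=(0)$ and $\Sigma=\emptyset$. The maximum in
Theorem \ref{main} equals $r$, because $U$ itself is of the form
$(U_\Sigma:u_\lambda)+U$: take $\lambda$ minimal subject to $u_\lambda\neq0$
and $\Sigma=\{\sigma:\sigma<\lambda\}$, so that $U_\Sigma:u_\lambda=(0)$.
\end{proof}

\begin{remark}
The filtration theorem is a by-product. The construction of \eqref{ses} is
valid over any nonnegatively graded commutative ring, and filtrations of its
outer terms combine to a filtration of the middle term. Hence the same
induction shows that $R/(J+U^s)$ has a finite graded filtration with factors
$[R/V](-e)$, where $V$ is a related ideal and $0\leq e\leq d(s-1)$. The case
$J=(0)$ is \cite[Theorem 2.6]{JKS}, and the trivial grading gives Raghavan's
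filtration.
\end{remark}

The following example illustrates the induction, and shows that equality can
hold in Theorem \ref{main} for all $s$.

\begin{example}
Let $R=\K[x,y]$, $\Lambda=\{1<2<3\}$ and $u_1=x^2$, $u_2=xy$, $u_3=y^2$. For
$\lambda=1,2,3$ and $\Sigma=\{\sigma:\sigma<\lambda\}$, the ideals
$U_\Sigma:u_\lambda$ are $(0)$, $(x)$, $(x)$, and \eqref{axioms} holds with
$\Theta=\emptyset$, $\{1,2\}$, $\{1,2\}$, respectively. When
$\lambda\in\Sigma$, one can always take $\Theta=\Lambda$. Whatever the value of
$s$, the induction starting at $J=(0)$ meets only ideals $J$ from the list
\[
(0),\quad (x^2),\quad (x^2,xy),\quad U,\quad (x),\quad (x,y^2).
\]
The proper related ideals are $U$ and $(x,y^2)$, so $r=1$. The bound is $2s-1$,
which is the regularity of $R/U^s=R/(x,y)^{2s}$.
\end{example}

\section{Regularity of powers of $d$-sequences and binomial edge ideals}

The applications to binomial ideals in \cite{JKS} use the theory of quadratic
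sequences only through Theorem \ref{main} and one corollary. For completeness,
we derive that corollary by the argument of \cite[Proposition 2.10]{JKS}, and
indicate how it is applied.

Minimal generators $u_1,\dots,u_n$ of an ideal $U$ form a \emph{$d$-sequence}
precisely when
\[
((u_1,\dots,u_{i-1}):u_i)\cap U=(u_1,\dots,u_{i-1})
\quad\text{for }1\leq i\leq n,
\]
see \cite{Costa}. Such a sequence is quadratic for the poset $\{1<\dots<n\}$:
take $\Theta=\Sigma$ if $\lambda$ lies just above $\Sigma$, and
$\Theta=\Lambda$ if $\lambda\in\Sigma$.

\begin{corollary}[{\cite[Corollary 2.11]{JKS}}]\label{dseq}
Suppose that $U$ is generated by a $d$-sequence of forms $u_1,\dots,u_n$ of
positive degrees $d_1,\dots,d_n$, whose first $n-1$ terms form a regular
sequence. With $d=\max_i d_i$, we have, for all $s\geq1$,
\[
\reg(R/U^s)\leq d(s-1)+\max\Big\{\reg(R/U),\ \sum_{i=1}^{n-1}d_i-n\Big\}.
\]
\end{corollary}

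\begin{proof}
Put $U'=(u_1,\dots,u_{n-1})$ and $Q=U':u_n$. The proper related ideals are $U$
and $Q+(u_n)$. If $au_n\in Q$, then $au_n\in Q\cap U=U'$, so $a\in Q$. Thus
$u_n$ is a nonzerodivisor on $R/Q$. Together with the exact sequence
$0\to[R/Q](-d_n)\to R/U'\to R/U\to0$, this gives
\[
\reg(R/(Q+(u_n)))=\reg(R/Q)+d_n-1\leq\max\{\reg(R/U')-1,\ \reg(R/U)\}.
\]
By the Koszul complex, $\reg(R/U')-1=\sum_{i=1}^{n-1}d_i-n$. Now apply Theorem
\ref{main}.
\end{proof}

\begin{example}
Let $\K$ be infinite, and let $G$ be a connected unicyclic graph on
$\{1,\dots,n\}$ whose binomial edge ideal
\[
J_G=(x_iy_j-x_jy_i:\{i,j\}\in E(G))\subseteq S=\K[x_1,\dots,x_n,y_1,\dots,y_n]
\]
is an almost complete intersection. Then $J_G$ is generated by a $d$-sequence
of $n$ quadrics whose first $n-1$ terms form a regular sequence,
\cite[Proposition 4.10]{JKS2}. Since $G$ is not a path,
$\reg(S/J_G)\leq n-2$, \cite[Theorem 3.2]{KM}. Hence Corollary \ref{dseq} gives
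$\reg(S/J_G^s)\leq2s+n-4$ for all $s\geq1$, which is the upper bound in
\cite[Theorem 1.1(2),(4)]{JKS}.
\end{example}

\end{document}
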